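# Optimal bounds on the exciton mass and binding energy from magneto-photoluminescence, with application to GeSn/SiGeSn quantum wells

Claude

*Autonomous unpublished manuscript*

Direct-gap germanium-tin (GeSn) is a candidate host for optically addressable hole spins, and its exciton parameters have recently been extracted from magneto-photoluminescence. Such extractions rely on asymptotic fits or on an assumed electron-hole interaction. Here, we prove bounds that hold at every magnetic field and for every well profile in the single-subband effective-mass model. At fixed reduced mass, dielectric constant, and diamagnetic coefficient, both the field shift and the binding energy are smallest for two-dimensional hydrogen and largest for a bilayer exciton. All four bounds are optimal. The shift is also convex in the field, and a closed-form upper bound on it survives arbitrary subband mixing. Applied to the published fits for a Ge₀.₈₈Sn₀.₁₂/Si₀.₀₂Ge₀.₈₉Sn₀.₀₉ double quantum well, the bounds show that the reported mass, diamagnetic coefficient, and binding energy are mutually inconsistent. If the line is excitonic, and for stated ranges of dielectric constant and carrier separation, its reduced mass lies between 0.020 and 0.036 $m_e$, below the reported $(0.0395\pm0.0019)\,m_e$.

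## I. INTRODUCTION

Germanium heterostructures host electrically controlled hole spin qubits [1], and alloying with tin adds the direct gap needed to couple these spins to light [2]. Designing such devices requires the carrier masses and the exciton binding energy. Ashrafganjoie *et al.* [3] recently obtained both for a GeSn/SiGeSn double quantum well (DQW) from photoluminescence (PL) in fields up to 12 T. They fitted a parabola at low field and a straight line at high field, identified the slope of the line with that of the lowest Landau level, and converted the curvature into a binding energy with a hydrogen model.

More refined analyses fit the whole field dependence to a chosen interaction. Examples include anisotropic Coulomb models [4], the Rytova–Keldysh potential [5], effective two-dimensional hydrogen [6], and a recent analytical inversion based on the Kratzer potential and an interpolation formula [7]. Microscopic calculations can be very accurate when the structure and band parameters are known [8,9]. None of these methods bounds the error caused by the choice of interaction. This matters for GeSn wells, whose band offsets and envelope functions are uncertain.

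Rigorous results exist for neighboring questions. They include bounds on the zero-field binding energy in a given well [10], monotonicity of the hydrogen binding energy in the field [11], and inequalities for potentials of definite convexity [12,13]. These works bound energies or moments for a given potential. They do not determine which field dependences are compatible with a measured diamagnetic coefficient.

Here, we solve that problem by identifying the two extremal interactions. The main new step is a convexity property of the field derivatives of the ground state. We first derive the general bounds and then apply them to the DQW of Ref. [3]. We use only the published fit parameters of that work, and all our numbers are evaluations of closed formulas.

## II. METHODS

We consider a free exciton with isotropic parabolic in-plane bands, reduced mass $\mu$, and zero pseudomomentum in a perpendicular field $B$. We choose the length unit so that $\hbar^2/2\mu=1$. After the Zeeman term is removed, the bright $s$ states are governed by [14]

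$$H=-\nabla^2+V(r)+\lambda r^2,\qquad \lambda=(\beta B/2)^2,\qquad \beta=e\hbar/2\mu. \tag{1}$$

When each carrier occupies one subband, the interaction is

$$V(r)=\int V_z(r)\,d\nu(z),\qquad V_z(r)=-\frac{Z}{\sqrt{r^2+z^2}}. \tag{2}$$

Here $\nu$ is the probability distribution of the vertical electron-hole distance, $Z^2=4R^*$, and $R^*=13.606\ \text{eV}\,(\mu/m_e)/\varepsilon^2$. We leave $\nu$ arbitrary. Equation (2) therefore covers every well shape, as well as the Rytova–Keldysh potential, for which $\nu$ is exponential.

Let $\psi$ be the normalized ground state, $E(\lambda)$ its energy, $p=2\pi r\psi^2$ its radial density, and $M=\langle r^2\rangle$. A dot denotes $\partial/\partial\lambda$ at fixed $V$, and a prime denotes $\partial/\partial r$. Since $\dot E=M$, the shift, diamagnetic coefficient, and binding energy are

$$D(B)=E(\lambda)-E(0)=\int_0^\lambda M\,d\lambda,\qquad \alpha=\frac{\beta^2M(0)}{4},\qquad E_b=-E(0). \tag{3}$$

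We use the following standard facts [15]. The ground state is nondegenerate, positive, radial, and exponentially decaying. For $\lambda>0$, it depends analytically on $\lambda$ and on the parameters of the potentials below. Both $E$ and $M$ are continuous down to $\lambda=0$, where the Coulomb tail binds the state.

Two reference models will appear:

- The *hydrogen model* has $V=-c/r$ with an adjustable charge $0<c\le Z$. For it, $E_b=c^2$ and $M(0)=3/2c^2$.
- The *bilayer model* has $V=V_d$, with the full charge $Z$ and an adjustable separation $d\geq0$.

Our first tool is a known Wronskian comparison [12,16].

**Lemma 1.** Let $U_1$ and $U_2$ be total radial potentials, and set $\Gamma=(U_1-E_1)-(U_2-E_2)$. Suppose that $\Gamma\not\equiv0$, with $\Gamma\ge0$ inside some radius and $\Gamma\le0$ outside it. Then $M_1>M_2$. This applies in particular when $U_2-U_1$ is nondecreasing and not constant.

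*Proof.* The two Schrödinger equations give
$$r\psi_2^2\,(\psi_1/\psi_2)'=\int_0^r\Gamma\psi_1\psi_2\,s\,ds.$$
The integral over the whole half-line vanishes by self-adjointness, so the right side is nonnegative. Thus $\psi_1/\psi_2$ is nondecreasing and not constant, which gives $M_1>M_2$. ∎

Our second tool states that $p$, $\dot p$, and $\ddot p$ form a Chebyshev system in the sense of Ref. [17]. It holds for any radial potential with $|V|\le C/r$. The functions $W$ and $G$ below are assumed bounded by a multiple of $r^{-1}+r^2$.

**Lemma 2.** Let $\lambda>0$, and let $W(r)$ be strictly monotone.

(a) The integral $\int W\dot p\,dr$ is negative for increasing $W$ and positive for decreasing $W$.

(b) Define $q=\ddot p-k\dot p$, with $k$ chosen so that $\int Wq\,dr=0$. Then $\int Gq\,dr\ge0$ whenever $G$ is a convex function of $W$.

*Proof.* Differentiating $(H-E)\psi=0$ gives
$$(H-E)\dot\psi=(M-r^2)\psi,\qquad (H-E)\ddot\psi=2(M-r^2)\dot\psi+\dot M\psi.$$
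Set $\varphi_1=\dot\psi/\psi$ and $\varphi_2=\ddot\psi/\psi$. Integrating from the origin yields
$$-p\varphi_1'=F(r)\equiv\int_0^r(M-s^2)\,p\,ds,$$
$$-p\varphi_2'=K(r)\equiv\int_0^r\left[2(M-s^2)\varphi_1+\dot M\right]p\,ds.$$
Both $F$ and $K$ vanish at infinity, because $\int\varphi_1p\,dr=0$ and $\dot M=2\int r^2\varphi_1p\,dr$.

The integrand of $F$ changes sign once, from positive to negative. Hence $F>0$ and $\varphi_1$ is strictly decreasing. Since $\dot p=2\varphi_1p$ has zero integral, (a) follows. In particular, $\dot M<0$.

Next, direct differentiation gives
$$\frac{F^2}{p}\left(\frac KF\right)'=\int_0^rJ(r,s)\,p(s)\,ds=-\int_r^\infty J(r,s)\,p(s)\,ds,$$
where
$$J=\dot M\,(r^2-s^2)+2(M-r^2)(M-s^2)\,[\varphi_1(r)-\varphi_1(s)].$$
If $r^2\le M$, then $J<0$ for all $s<r$. If $r^2\ge M$, then $J>0$ for all $s>r$. In both cases $(K/F)'<0$. Because $K/F=d\varphi_2/d\varphi_1$ and $\varphi_1$ decreases with $r$, the function $\varphi_2$ is strictly convex in $\varphi_1$.

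It follows that $q/p=2\varphi_2+2\varphi_1^2-2k\varphi_1$ is strictly convex in $\varphi_1$, so $q$ has at most two zeros. Since $q$ is orthogonal to both $1$ and $W$, it must change sign twice. Its signs are therefore $+,-,+$. Subtract from $G$ the affine function of $W$ that agrees with $G$ at the two zeros of $q$. This leaves $\int Gq\,dr$ unchanged, and by convexity the remainder times $q$ is nonnegative everywhere. ∎

## III. RESULTS

### A. Optimal bounds on the field shift and the binding energy

**Theorem 1.** Fix $\mu$ and $\varepsilon$, and let $V$ be any interaction of the form (2). Exactly one hydrogen model (H) and one bilayer model (bi) have the same $\alpha$ as $V$. At every field,

$$D_{\rm H}(B)\le D(B)\le D_{\rm bi}(B). \tag{4}$$

Moreover,

$$E_b^{\rm H}\le E_b\le E_b^{\rm bi}, \tag{5}$$

where $E_b^{\rm H}=3\beta^2/8\alpha$. None of the four bounds can be improved.

The two models may instead be matched to the shift at one field $B_1>0$. Then (5) still holds, with $E_b^{\rm H}=c^2$ for the matched charge. Equation (4) holds for $B\ge B_1$ and is reversed for $B\le B_1$.

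*Proof.* The case $V=-Z/r$ is trivial, so we exclude it. Then $V$ and $-Z/r-V$ are both strictly increasing in $r$.

*Step 1: comparison at one field.* Fix $\lambda>0$. Let $W_\theta$ be either reference potential, with $\theta=c$ or $\theta=d$. Each family runs between $0$ and $-Z/r$. Consider the interactions
$$U_s=sV+(1-s)W_\theta,\qquad 0\le s<1.$$
By Lemma 1, $M$ exceeds $M_V$ at the end $W_\theta=0$ and is below $M_V$ at the other end.

The function $\partial_\theta W_\theta$ equals $-1/r$ or $Zd\,(r^2+d^2)^{-3/2}$, and both are strictly monotone in $r$. Lemma 2(a) therefore gives
$$\partial_\theta M=(1-s)\int(\partial_\theta W_\theta)\,\dot p\,dr\ne0.$$
Hence there is a unique smooth $\theta(s)$ that keeps $M=M_V$. Along this path, $\int(dU_s/ds)\,\dot p\,dr=0$.

Construct $q$ as in Lemma 2(b), with $W=\partial_\theta W_\theta$. The Hellmann–Feynman theorem gives
$$\frac{d\dot M}{ds}=\int\frac{dU_s}{ds}\,\ddot p\,dr=\int\frac{dU_s}{ds}\,q\,dr=\int(V-W_\theta)\,q\,dr. \tag{6}$$

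For the hydrogen family, put $y=1/r$. Each $V_z=-Zy/\sqrt{1+z^2y^2}$ is convex in $y$, while $W_c$ is linear in $y$. Thus (6) is nonnegative.

For the bilayer family, put $Q(z)=\int V_z\,q\,dr$. The derivative of $(r^2+z^2)^{-3/2}$ with respect to $(r^2+d^2)^{-3/2}$ is $[(r^2+d^2)/(r^2+z^2)]^{5/2}$. The first function is therefore convex in the second for $z<d$ and concave for $z>d$. By Lemma 2(b), $dQ/dz\ge0$ for $z<d$ and $dQ/dz\le0$ for $z>d$. Thus $Q(z)\le Q(d)$, and (6), which equals $\int[Q(z)-Q(d)]\,d\nu$, is nonpositive.

Since $|U_s-V|\le(1-s)Z/r$, we may let $s\to1$. We conclude that
$$\dot M_{\rm H}\le\dot M_V\le\dot M_{\rm bi}\quad\text{whenever}\quad M_{\rm H}=M_V=M_{\rm bi}. \tag{7}$$

*Step 2: comparison at all fields.* Let $c(\lambda)$ and $d(\lambda)$ be the parameters that reproduce $M_V(\lambda)$. They also exist and are unique at $\lambda=0$, by Lemma 1 and because $M(0)\to\infty$ as $W_\theta\to0$. They are continuous there.

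Differentiate the matching conditions in $\lambda$, and use (7) together with $\partial_cM<0$ and $\partial_dM>0$. This shows that *both $c(\lambda)$ and $d(\lambda)$ are nonincreasing*. Consequently,
$$M_{\rm H}\big(c(0),\lambda\big)\le M_V(\lambda)\le M_{\rm bi}\big(d(0),\lambda\big),$$
and integration gives (4).

*Step 3: binding energies.* Set $\lambda=0$, $c=c(0)$, and $d=d(0)$.

Suppose that $E_V>E_{\rm H}$. The function $\Gamma=V+c/r-(E_V-E_{\rm H})$ is convex in $1/r$ and negative at $1/r=0$. It therefore has the sign pattern of Lemma 1, which contradicts $M_V=M_{\rm H}$. Hence $E_b\ge c^2=3/2M(0)=3\beta^2/8\alpha$.

For the upper bound, put $t=1/(r^2+d^2)$. Then
$$\frac{V'}{V_d'}-1=\int\left[1+(z^2-d^2)t\right]^{-3/2}d\nu-1$$
is convex in $t$ and vanishes as $t\to0$. So $V-V_d$ increases up to some radius, possibly $0$ or $\infty$, and then decreases to zero. If $E_V<E_{\rm bi}$, then $\Gamma=(V_d-V)-(E_{\rm bi}-E_V)$ has the sign pattern of Lemma 1. This contradicts $M_{\rm bi}=M_V$ and proves (5).

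*Step 4: matching at a finite field.* Let $\theta_1$ reproduce $D(B_1)$. By (3) and the mean value theorem, $\theta_1=\theta(\lambda_*)$ for some $\lambda_*$ between $0$ and $\lambda(B_1)$. The ordering of the $M$ curves in Step 2 then holds above $\lambda_*$ and is reversed below it. Integrating from $0$ or from $\lambda(B_1)$ gives the stated inequalities for $D$. Finally, $\theta_1\le\theta(0)$, so the interval (5) can only widen.

*Step 5: optimality.* The upper bounds are attained by $\nu=\delta_{d(0)}$. For the lower bounds, take $\nu=w\delta_0+(1-w)\delta_L$, with $w$ adjusted to keep $\alpha$ fixed. As $L\to\infty$, the interaction differs from $-wZ/r$ by at most $Z/L$, and $wZ\to c(0)$. ∎

A trial mass is therefore excluded *for every well profile* if a measured shift falls outside (4). Two one-parameter models replace a search over all profiles.

Two closed formulas make the theorem easy to use. For $0\le\sigma<1$, assign a fraction $1-\sigma^2$ of the kinetic energy to the Coulomb term and the rest to the magnetic term. Adding the two ground-state energies gives

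$$D_{\rm H}(B)\ge\sigma\beta B-E_b^{\rm H}\,\frac{\sigma^2}{1-\sigma^2}. \tag{8}$$

Next, we follow the sum-rule argument of Bertlmann and Martin [18]. At zero field, $x\psi$ has squared norm $M/2$ and satisfies $\langle x\psi|H-E|x\psi\rangle=1$. It is a $p$ state, and $H\ge-Z^2/9$ on such states. Thus $(E_b-Z^2/9)M/2\le1$, and

$$\frac{3\beta^2}{8\alpha}\le E_b\le\frac{\beta^2}{2\alpha}+\frac49R^*. \tag{9}$$

### B. Subband mixing and the validity of the Landau fit

The single-subband assumption can fail in a DQW. We therefore also consider the full Hamiltonian

$$H=-\nabla^2+\lambda r^2+h_\perp-\frac{Z}{\sqrt{r^2+(z_e-z_h)^2}}. \tag{10}$$

Here $h_\perp$ describes the vertical motion of both carriers in a finite stack with arbitrary bounded band profiles. The in-plane mass $\mu$ is common to all layers.

**Theorem 2.** For both (1) and (10), and for any $\varepsilon$,

$$D(B)\le\sqrt{\left(\frac{\beta^2}{2\alpha}\right)^2+\beta^2B^2}-\frac{\beta^2}{2\alpha},\quad\text{or equivalently}\quad\beta^2\ge\frac{D^2}{B^2-D/\alpha}. \tag{11}$$

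In addition, $dD/dB<\beta$ at every field. The bound (11) is optimal when $\varepsilon$ is unknown.

*Proof.* We first show that $\psi$ is a positive mixture of Gaussians, an idea familiar from polaron path measures [19]. Let $\mathcal K$ be the $L^2$ closure of the finite sums $\sum_ja_j(z_e,z_h)e^{-s_jr^2}$ with $a_j\ge0$ and $s_j>0$. The operators $e^{t\nabla^2}$, $e^{-th_\perp}$, and $e^{-t\lambda r^2}$ preserve this cone. So does multiplication by
$$(r^2+z^2+\eta^2)^{-1/2}=\pi^{-1/2}\int_0^\infty s^{-1/2}e^{-s(z^2+\eta^2)}e^{-sr^2}ds,\qquad \eta>0,$$
and hence by the exponential of any positive multiple of it. The Trotter formula and monotone convergence of forms as $\eta\to0$ show that $e^{-tH}$ preserves $\mathcal K$. Letting $t\to\infty$ gives $\psi\in\mathcal K$. For (1), the same argument applies after averaging over $\nu$.

For a finite sum, the in-plane density has the form $n(u)=\sum_kw_ke^{-s_ku}$, with $u=r^2$ and $w_k\ge0$. Its damped moments are
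$$I_j(t)=\int_0^\infty u^je^{-tu}n\,du=j!\sum_kw_k(s_k+t)^{-j-1}.$$
The Cauchy–Schwarz inequality gives $I_0I_2\ge2I_1^2$. For $t>0$ this passes to $L^2$ limits, and $t\to0$ then yields $\langle r^4\rangle\ge2M^2$.

Now take $\lambda>0$ and set $f=(r^2-M)\psi$. We have
$$\|f\|^2\ge M^2,\qquad\langle f|H-E|f\rangle=4M,\qquad\dot M=-2\langle f|(H-E)^{-1}|f\rangle.$$
A second use of Cauchy–Schwarz gives $-\dot M\ge2\|f\|^4/4M\ge M^3/2$. Hence
$$M(\lambda)^{-2}\ge M(0)^{-2}+\lambda.$$
Integrating $M$ gives (11), and $M<\lambda^{-1/2}$ gives $dD/dB<\beta$.

For optimality, take bilayers with $Z=2\omega^2d^3$ and let $d\to\infty$. Then $V_d-V_d(0)$ increases to $\omega^2r^2$, for which (11) is an equality. The shifts converge at each field. The coefficients $\alpha$ converge as well, because $D_{\rm H}\le D\le\alpha B^2$ and both sides agree to order $B^2$. ∎

**Theorem 3.** For every interaction of the form (2), $D$ is strictly convex in $B$.

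*Proof.* The virial theorem reads $\langle2V+rV'\rangle+4\lambda M=2E$. Differentiating in $\lambda$, with $b=\sqrt\lambda$, gives
$$\frac{d^2E}{db^2}=2M+4\lambda\dot M=-\int(2V+rV')\,\dot p\,dr.$$
Each function $2V_z+rV_z'=-Z(r^2+z^2)^{-1/2}-Zz^2(r^2+z^2)^{-3/2}$ is increasing in $r$. Lemma 2(a) makes the right side positive. ∎

A straight-line fit at finite fields therefore always overestimates the mass. In the single-subband model, it also extrapolates to an energy strictly *below* the zero-field line. Agreement between the low- and high-field intercepts is thus no evidence that the Landau limit has been reached.

### C. Exciton parameters of the Ge₀.₈₈Sn₀.₁₂/Si₀.₀₂Ge₀.₈₉Sn₀.₀₉ double quantum well

Reference [3] reports the following fits to the PL energy, in meV with $B$ in tesla:

- From 0 to 3 T: $(522.76\pm0.11)+(0.52\pm0.03)B^2$.
- From 3 to 12 T: $(523.10\pm0.55)+(1.45\pm0.07)B$.

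These give $D(3\ \text{T})=4.68$ meV and $D(12\ \text{T})=17.74$ meV. The same work infers $\mu=(0.0395\pm0.0019)\,m_e$ and $E_b=5.9\pm0.8$ meV. Below we use $\beta=0.057884\,(m_e/\mu)$ meV/T.

We first test the reported parameters. With the reported $\alpha$ and $\mu$, Eq. (11) limits the shifts to 2.8 meV at 3 T and 15.7 meV at 12 T. Both limits are about 2 meV below the fits, even when subband mixing is allowed. For any $\varepsilon\ge16$, Eq. (9) gives
$$1.5\ \text{meV}\le E_b\le3.0\ \text{meV},$$
which excludes 5.9 meV.

The discrepancy in $E_b$ has a simple origin. The decay length of the two-dimensional hydrogen state is half the bulk Bohr radius, whereas Ref. [3] equates the two. With this factor restored, its own model gives $E_b\approx1.5$ meV and $\varepsilon\approx38$.

We next determine the mass from the central values of $\alpha$ and $D(12\ \text{T})$ alone. Equation (11) gives $\beta^2\ge2.86$ (meV/T)². For the opposite bound, we take $\beta=2.75$ meV/T and $\sigma=0.71$ in (8). This gives $D_{\rm H}(12\ \text{T})>17.8$ meV, more than is observed. At fixed $\sigma\beta$ and $\alpha$, the bound increases with $\beta$, so all larger $\beta$ are excluded too. With no input about the well or its dielectric constant, we obtain

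$$0.021<\mu/m_e<0.035,\qquad E_b>2.0\ \text{meV}. \tag{12}$$

Equation (12) treats the fitted $\alpha$ as the true zero-field curvature. Since $D$ is concave in $B^2$, a fit over a finite range underestimates $\alpha$. This does not affect the lower mass limit, but it weakens the other two. We therefore derive a second interval that does not use $\alpha$ and includes the experimental uncertainties. Its inputs are:

- **Shift:** $16.2\le D(12\ \text{T})\le19.3$ meV. This range adds three errors linearly. The first is 0.11 meV for the zero-field energy. The second is 0.55 meV for the fitted line, whose error at 12 T is at most its intercept error if the mean fitted field exceeds 6 T. The third is 0.85 meV for half the Zeeman splitting at the largest reported $|g^*|=2.45$.
- **Screening:** $16\le\varepsilon\le19$. Interpolating between Ge and α-Sn gives about 17.
- **Carrier separation:** an rms vertical distance of at most $d=10$ nm. In a 20 nm well, hard-wall ground states give 5.1 nm and uniform densities give 8.2 nm.

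Jensen's inequality in $z^2$ gives $V_d'\le V'\le Z/r^2$. By Lemma 1, $D$ is therefore at least the shift of hydrogen with $c=Z$ and $\varepsilon=16$. It is at most the shift of the bilayer with $d=10$ nm and $\varepsilon=19$. Both reference shifts decrease with $\mu$. To see this, multiply the Hamiltonian in laboratory units by $\mu$: then $\mu D$ is the shift of a fixed-mass problem with interaction $\mu V$, and Lemma 1 applies. It suffices to exclude one mass on each side.

For $\mu=0.020\,m_e$, we have $\beta B=34.73$ meV and $4R^*=4.25$ meV. Equation (8) with $\sigma=0.75$ gives $D>20.5$ meV, which is too large.

For $\mu=0.036\,m_e$, we work in laboratory units, with $Z=75.79$ meV nm, $T\equiv\hbar^2/2\mu=1058.3$ meV nm², and magnetic length $\ell=7.406$ nm. The lowest Landau level as a trial state gives
$$E(12\ \text{T})\le\beta B-\sqrt{\frac\pi2}\,\frac Z\ell\,e^{\xi^2}\operatorname{erfc}\xi<(19.30-5.64)\ \text{meV},\qquad\xi=\frac d{\sqrt2\,\ell}=0.955.$$
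At zero field, we use Barta's inequality $E\ge\inf(H\phi/\phi)$, valid for positive $\phi$ [20]. With $\phi=e^{-k/t}$ and $t=d/\sqrt{r^2+d^2}\in(0,1]$,
$$\frac{H\phi}{\phi}=\frac T{d^2}\left[-k^2-\left(\frac{Zd}T-k\right)t+k^2t^2+kt^3\right].$$
Here $Zd/T=0.7161$. For $k=0.36$, the bracket has its minimum $-0.2310$ at $t=0.467$, so $E(0)>-2.45$ meV. Hence $D<19.30-5.64+2.45=16.11$ meV, which is too small. We conclude that

$$0.020<\mu/m_e<0.036. \tag{13}$$

This agrees with (12) and excludes the reported mass together with its error bar.

Finally, Theorem 3 tests the excitonic assignment itself. Convexity requires
$$D(3\ \text{T})\le\tfrac67D(1.5\ \text{T})+\tfrac17D(12\ \text{T}).$$
The fits give 4.68 meV on the left and 3.54 meV on the right. Every single-subband exciton curve must therefore miss the fits by at least 0.57 meV at one of these three fields. This is comparable to the quoted uncertainties, so it does not rule out an exciton. If the raw peak positions confirm the kink, the line requires physics beyond Eq. (2), and (12) and (13) would no longer apply as stated. Candidates include subband crossing, band mixing, lateral localization, and free-carrier emission.

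## IV. CONCLUSIONS

We determined the optimal bounds on the magnetic shift and binding energy of a quantum-well exciton at given mass, screening, and diamagnetic coefficient. The extremes are two-dimensional hydrogen and the bilayer exciton. The result holds at all fields and requires no knowledge of the well profile. We also proved that the shift is convex and obtained an upper bound on the mass that allows arbitrary subband mixing.

For the GeSn/SiGeSn DQW, these results replace a mutually inconsistent set of parameters with the interval $0.020<\mu/m_e<0.036$. The interval is conditional on a free exciton with parabolic bands and on the inputs listed in Sec. III C, and our analysis does not revise the reported $g$-factor. Polarization-averaged peak positions at closely spaced low fields would fix $\alpha$ and test convexity. Theorem 1 would then give the narrowest mass interval that $\alpha$, $\varepsilon$, and one high-field shift allow. The same procedure applies to other quantum wells and to monolayer semiconductors.
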